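\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{probl}{Problem}
\newcommand{\oG}{\overline{G}}
\newcommand{\SL}{\operatorname{SL}}

\title{\vspace{-1cm}\hfill{\normalsize MSC2020: 20D06, 20E45, 20G41}\\
\vspace{1cm}\bf A short proof of the strong reality of ${}^3D_4(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Vdovin and Gal't finished the solution of Problem 14.82 from the Kourovka
notebook by proving that the groups ${}^3D_4(q)$ are strongly real. We give a
short proof of their theorem for all $q$. It needs no tables of centralizers or
conjugacy classes and no earlier results on real elements, only the basic
structure theory of algebraic groups.
\end{abstract}

\section*{Introduction}

This note concerns the last step in the solution of the following problem.

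\begin{probl}
[1, 14.82] In which finite simple groups are all elements products of two
involutions?
\end{probl}

We say that $x$ \emph{inverts} $g$ if $x^{-1}gx=g^{-1}$. An element of a group
is \emph{real} if some element of the group inverts it, and \emph{strongly
real} if some involution does. The same words are applied to a group when they
apply to all its elements. For nonabelian simple groups the property in
Problem~1 is equivalent to strong reality (see [2]).

Tiep and Zalesski [3] determined the real finite simple groups. Strong reality
of the alternating, sporadic, symplectic and orthogonal groups on their list was
established by a number of authors; see [4--7] and the account in [2]. The one
remaining series was settled by Vdovin and Gal't [2, Theorem~1].

\begin{theorem} {\em (Main Theorem)}
For every prime power $q$, each element of ${}^3D_4(q)$ is inverted by an
involution of ${}^3D_4(q)$.
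\end{theorem}

\noindent Combined with the work just mentioned, this shows that real finite
simple groups are strongly real, and so answers Problem~1
[2, Theorems~2 and~3].

The proof in [2] quotes three results: the strong reality of semisimple elements
[7], the strong reality of unipotent elements for even $q$ [8], and the reality
of unipotent elements for odd $q$ [3]. It then examines eight or nine
centralizers of semisimple elements, according to the parity of $q$, using the
tables of [9]. Our purpose is to prove Theorem~1 without any of this. A single
argument, independent of $q$ and of the rational forms of the subgroups
involved, covers every element that centralizes a nontrivial torus of the
algebraic group. An element not covered by it is either inverted by an explicit
element of a maximal torus, or is unipotent. Unipotent elements are treated by a
short computation in $k[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$.

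Several ingredients are borrowed. For semisimple elements our first argument is
essentially that of Singh and Thakur [10, Theorem~2.3.3]; compare also
[7, Lemma~10]. Passing to a minimal Levi subgroup containing a given element is
the device of Bala and Carter [11]. Lemma~1 is a special case of a theorem of
Taussky and Zassenhaus [12]; Gow and Vinroot [13, Section~5] applied the same
fact to strong reality in extensions of finite unitary groups. The
inverse-transpose map also appears in [2], for the centralizers of type $A_2$.
Splitting a unipotent element into two products of commuting root elements is in
the spirit of [8].

\section{Preliminary results}

Let $q$ be a power of a prime $p$ and let $k=\overline{\mathbb F}_p$. We denote
by $\oG$ the simple algebraic group of type $D_4$ over $k$ of \emph{adjoint}
type, and by $\sigma$ a Steinberg endomorphism whose group of fixed points is
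$G={}^3D_4(q)$. Thus $Z(\oG)$ is trivial, and any system of simple roots is a
basis of the character group of the corresponding maximal torus. The root
subgroup of a root $\alpha$ is $X_\alpha=\{x_\alpha(c)\mid c\in k\}$, and roots
are normalized by $(\alpha,\alpha)=2$. We write $e$ for the identity element,
$g^x$ for $x^{-1}gx$, and $b^\top$ for the transpose of a matrix $b$.

Besides Chevalley's commutator formula and the standard description of
automorphisms, we use the following textbook facts (see [14], especially
Chapters 11--14, 21 and~24).

\begin{itemize}
\item[(A)] (Lang--Steinberg) Let $H$ be a closed connected $\sigma$-stable
subgroup of $\oG$. Every $\sigma$-stable coset of $H$ meets $G$. The group $H$
has a $\sigma$-stable Borel subgroup containing a $\sigma$-stable maximal torus.
If $H$ is reductive, the Borel subgroup can be chosen to contain any prescribed
unipotent element of $H\cap G$.
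\item[(B)] The centralizer of a torus in $\oG$ is a Levi subgroup.
\item[(C)] If $su$ is the Jordan decomposition of an element of $\oG$, then
$C_{\oG}(s)^0$ is a reductive group of rank $4$ containing $s$ and $u$. Its
roots are the roots $\alpha$ of $\oG$ with $\alpha(s)=1$.
\item[(D)] (Borel--de Siebenthal) A proper closed subsystem of rank $4$ in $D_4$
has type $4A_1$.
\end{itemize}

\begin{lem}
Let $a\in\SL_n(k)$ have a single Jordan block. Then the equation
$a^\top b=ba$ has a solution $b\in\SL_n(k)$, and all its solutions are symmetric
matrices.
\end{lem}

\begin{proof}
The matrices $a$ and $a^\top$ are similar, and a conjugating matrix can be
scaled to have determinant $1$. Let $b$ be any solution, and choose a vector $v$
such that the vectors $a^iv$ span $k^n$. The expression
$(a^iv)^\top b\,(a^jv)=v^\top ba^{i+j}v$ is symmetric in $i$ and $j$, so
$b^\top=b$.
\end{proof}

\begin{lem}
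Let $L\ne\oG$ be a Levi subgroup and $T$ a maximal torus of $L$. Then $Z(L)$ is
a torus, and there exist a group
$M=\SL_{n_1}(k)\times\dots\times\SL_{n_r}(k)$ with $r\geq0$, a homomorphism
$\pi:M\to L$ with finite central kernel, and an involution $w\in\oG$ such that
\begin{itemize}
\item[{\em (1)}] $L=Z(L)\pi(M)$;
\item[{\em (2)}] $w$ inverts every element of $T$, and
$\pi(b)^w=\pi(b^\top)^{-1}$ for all $b\in M$.
\end{itemize}
\end{lem}

\begin{proof}
Choose simple roots $\Pi$ so that $L$ corresponds to a proper subset
$J\subset\Pi$. As $\Pi$ is a basis of the character group of $T$, the group
$Z(L)=\bigcap_{\alpha\in J}\ker\alpha$ is a torus. All components of $J$ have
type $A$. So we can take for $\pi$ the simply connected covering of $[L,L]$,
sending the transvections $1+cE_{j,j+1}$ and $1+cE_{j+1,j}$ of the factors of
$M$ to $x_\alpha(c)$ and $x_{-\alpha}(c)$ with $\alpha\in J$. This gives (1).

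The Chevalley involution of $\oG$ inverts $T$ and sends $x_{\pm\alpha}(c)$ to
$x_{\mp\alpha}(-c)$ for $\alpha\in\Pi$. Since the Weyl group of $D_4$ contains
$-1$, this automorphism is conjugation by some $w\in\oG$, and
$w^2\in Z(\oG)=\{e\}$. The formula in (2) holds for the above transvections, and
they generate $M$.
\end{proof}

\section{Proof of the main theorem}

Take $g\in G$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1: $g$ centralizes a nontrivial torus of $\oG$.}
Let $S$ be a $\sigma$-stable maximal torus of $C_{\oG}(g)^0$. Then
$L=C_{\oG}(S)$ is a proper $\sigma$-stable Levi subgroup containing $g$. Apply
Lemma~2 to $L$ and a $\sigma$-stable maximal torus $T$ of $L$. The torus $Z(L)$
contains $S$ and centralizes $g$, so $Z(L)=S$. In particular,
$\pi(Z(M))\leq S\leq T$.

Write $g=s\pi(a)$ with $s\in S$ and $a=(a_1,\dots,a_r)\in M$. Each $a_i$ has a
single Jordan block. Indeed, otherwise $a_i$ would centralize a nontrivial torus
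$S'$ of $\SL_{n_i}(k)$, and $g$ would centralize the torus $S\pi(S')$, which is
larger than $S$. Absorbing the eigenvalues of the $a_i$ into $s$, we may assume
that $a$ is unipotent. Note that $\pi$ is injective on the set of unipotent
elements, since its kernel consists of tuples of scalar matrices.

It follows that $C_L(g)=S\pi(C_M(a))$. A matrix commuting with $a_i$ is a
polynomial in $a_i-1$. Hence $C_M(a)=Z(M)R$, where $R$ is the connected group of
tuples of such polynomials with constant term $1$. Therefore $C_L(g)=S\pi(R)$ is
connected.

Consider the set
$$X=\{x\in wL\mid g^x=g^{-1}\}.$$
For $x=wz\pi(b)$ with $z\in S$ and $b\in M$ we have
$g^x=s^{-1}\pi(b^{-1}a^\top b)^{-1}$. So $x\in X$ if and only if
$a^\top b=ba$. By Lemma~1, the set $X$ is nonempty, and for $x\in X$ we have
$b^\top=b$, whence
$$x^2=(z\pi(b))^w\,z\pi(b)=z^{-1}\pi(b^\top)^{-1}z\pi(b)=e.$$
Also $x\neq e$, because $x$ inverts $S$. Thus $X$ is a coset of $C_L(g)$
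consisting of involutions.

The coset $wT$ is the set of all elements of $\oG$ that invert $T$ elementwise,
so it is $\sigma$-stable. Hence $wL$ and $X$ are $\sigma$-stable too. By (A),
the coset $X$ contains an element of $G$, which is the required involution.

\medskip
\noindent\textbf{Case 2: $g$ centralizes no nontrivial torus and is not
unipotent.}
Let $g=su$ be the Jordan decomposition and put $C=C_{\oG}(s)^0$. Since
$s\ne e$, we have $C\ne\oG$. The torus $Z(C)^0$ centralizes $g$, so it is
trivial and $C$ is semisimple. Choose a $\sigma$-stable Borel subgroup $B$ of
$C$ containing $u$, and a $\sigma$-stable maximal torus $T\leq B$; then
$s\in T$. By (C) and (D), the roots of $B$ are four pairwise orthogonal roots
$\gamma_1,\dots,\gamma_4$. They are permuted by $\sigma$, and $u$ lies in the
abelian group $X_{\gamma_1}X_{\gamma_2}X_{\gamma_3}X_{\gamma_4}$.

Each of the $16$ roots $\alpha$ of $\oG$ outside $C$ satisfies
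$|(\alpha,\gamma_i)|\leq1$ and $\sum_i(\alpha,\gamma_i)^2=4$. So these roots are
exactly the vectors $\frac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3\pm\gamma_4)$. As
$\gamma_i(s)=1$, all roots take the value $1$ at $s^2$. Thus $s^2=e$, and $p$ is
odd.

The root $\gamma=\frac12(\gamma_1+\gamma_2+\gamma_3+\gamma_4)$ is
$\sigma$-invariant, and $(\gamma_i,\gamma)=1$. Hence $h=\gamma^\vee(-1)\in T$ is
an involution of $G$ with $\gamma_i(h)=-1$ for all $i$. It inverts $u$ and
centralizes $s=s^{-1}$, so it inverts~$g$.

\medskip
\noindent\textbf{Case 3: $g$ is unipotent.}
It is enough to show that a $G$-conjugate of $g$ has the form $yy'$, where
$y,y'\in G$ are inverted by the same element $h\in G$ with $h^2=e$. Indeed,
$yy'=(yh)(hy')$ is then a product of two elements of order at most $2$, and such
a product is strongly real. For $p=2$ we shall take $h=e$.

Choose a $\sigma$-stable Borel subgroup of $\oG$ containing $g$, and a
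$\sigma$-stable maximal torus $T$ in it. The simple roots are
$\alpha_1,\alpha_2,\alpha_3$, which $\sigma$ permutes cyclically, and $\beta$.
The positive roots are
$$\alpha_i,\qquad \beta_I=\beta+\sum_{i\in I}\alpha_i\quad(I\subseteq\{1,2,3\}),
\qquad \delta=2\beta+\alpha_1+\alpha_2+\alpha_3.$$
The only sums of two positive roots that are roots are $\beta_I+\alpha_i$ with
$i\notin I$, and $\beta_I+\beta_J=\delta$ with $I,J$ complementary. Define the
$\sigma$-stable subgroups
$$A=X_{\alpha_1}X_{\alpha_2}X_{\alpha_3},\quad
Q_j=\prod_{|I|=j}X_{\beta_I},\quad Z=X_\delta,\quad Q=Q_0Q_1Q_2Q_3Z.$$
By the commutator formula, $A$, $Q_0Q_1Z$ and $Q_2Q_3Z$ are abelian of exponent
$p$. The quotient $V=Q/Z$ is a vector space $V_0\oplus V_1\oplus V_2\oplus V_3$,
where $V_j$ is the image of $Q_j$, and commutation is a nondegenerate bilinear
map $V\times V\to Z$. We write $\bar x$ for the image of $x\in Q$ in $V$.

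For $\varepsilon,\eta\in\{1,-1\}$ let $h(\varepsilon,\eta)$ be the element of
$T$ at which every $\alpha_i$ takes the value $\varepsilon$ and $\beta$ takes
the value $\eta$. It lies in $G$ and its square is $e$. It raises the elements
of $A$ and $Z$ to the power $\varepsilon$, and those of $Q_j$ to the power
$\varepsilon^j\eta$.

Write $g=mv$ with $m\in A$ and $v\in Q$. This factorization is unique, so
$m,v\in G$.

\smallskip
\emph{Suppose that $m=e$.} Then $g=yy'z$ with unique $y\in Q_0Q_1$,
$y'\in Q_2Q_3$ and $z\in Z$, which again lie in $G$. If $p=2$, then
$y^2=(y'z)^2=e$ and we are done. Let $p$ be odd. If $g\in Z$, then $h(-1,1)$
inverts $g$. Otherwise $\bar x\mapsto[g,x]$ is a linear map of $V$ onto $Z$. So
the elements $x\in Q$ with $g^x=yy'$ form a $\sigma$-stable coset of the
connected group $C_Q(g)$. By (A), $g$ is $G$-conjugate to $yy'$, and $h(1,-1)$
inverts both $y$ and $y'$.

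\smallskip
\emph{Suppose that $m\neq e$.} Since $\sigma$ fixes $m$, all three components
$m_i\in X_{\alpha_i}$ of $m$ are nontrivial. Let $m_i$ act on $V$ as $1+t_i$.
The operators $t_i$ commute. By the commutator formula, $t_i$ maps the line
corresponding to $\beta_I$ onto the line corresponding to $\beta_{I\cup\{i\}}$
if $i\notin I$, and to zero if $i\in I$. We may therefore identify
$$V=k[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$$
so that $V_j$ is the part of degree $j$ and $m-1$ acts as multiplication by
$$f=(1+t_1)(1+t_2)(1+t_3)-1.$$
For $x\in Q$ we have $g^x=mv'$, where $v'=(x^{-1})^mvx$ has image
$\bar v-f\bar x$ in $V$. This gives the following rule.
\begin{itemize}
\item[$(*)$] If $Y$ is a $\sigma$-stable subspace of $V$ and
$\bar v\in Y+fV$, then $g$ is $G$-conjugate to an element $mv'$ with $v'\in Q$
and $\overline{v'}\in Y$.
\end{itemize}
Indeed, the elements $x\in Q$ with $\bar v-f\bar x\in Y$ form a $\sigma$-stable
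coset of the connected group $\{x\in Q\mid f\bar x\in Y\}$, and (A) applies.

Multiplying $f$ by $t_1t_2$ and by the $t_i$, we obtain the following
congruences modulo $fV$:
$$t_1t_2t_3\equiv0,\qquad
t_1t_2+t_1t_3\equiv t_1t_2+t_2t_3\equiv t_1t_3+t_2t_3\equiv0.$$

Let $p=2$. Then $t_1t_2\equiv t_1t_3\equiv t_2t_3$, and $f\equiv0$ shows that
each of these is congruent to $t_1+t_2+t_3$. Thus $V=V_0+V_1+fV$. By $(*)$ we
may assume that $v\in Q_0Q_1Z$, and then $m^2=v^2=e$, as required.

Let $p$ be odd. Now the congruences give $V_2+V_3\subseteq fV$. Denote by $v_j$
the component of $\bar v$ in $V_j$. The elements of $A$ act on $V$ as the
products $\prod_i(1+c_it_i)$ with $c_i\in k$, and such a product adds
$v_0\sum_ic_it_i$ to $v_1$. So if $v_0\neq0$, exactly one element of $A$ makes
$v_1$ vanish. By uniqueness this element lies in $G$, and it commutes with $m$.
We may thus assume that $v_1=0$ or $v_0=0$, and then, by $(*)$, that
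$v\in Q_0Z$ or $v\in Q_1Z$. Both $m$ and $v$ are inverted by $h(-1,-1)$ in the
first case, and by $h(-1,1)$ in the second.

\medskip
This completes the proof of Theorem~1.\qed

\end{document}
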